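\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\ }
\makeatother
\renewcommand{\qedsymbol}{$\blacktriangle$}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\Ist}{\operatorname{Ist}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The number of isotopically transitive latin hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A latin $n$-cube of order $q$ is isotopically transitive if its autotopism group is transitive on the cells, and topolinear if this group has a regular subgroup. For every fixed $q$, we find the asymptotics of the logarithm of the number of nonequivalent hypercubes of each kind; the answer is the same for both kinds. If $q$ is not squarefree, the logarithm is asymptotic to $cn^2$ with an explicit $c>0$. If $q$ is squarefree, the answer depends on the number $\nu$ of primes $p\mid q$ with $\gcd(q,p-1)>1$. For $\nu\ge2$ the logarithm is asymptotic to $(\nu-1)n\ln n$. For $\nu=1$ we characterize the hypercubes of large dimension in terms of trees, and their number is exponential in $n$ with an explicit base. For $\nu=0$ and large $n$, the iterated cyclic group is the only example.
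\end{abstract}

This paper is about counting the latin hypercubes whose cells all look alike under the autotopism group. The same objects can be viewed as distance-$2$ MDS codes or as $n$-ary quasigroups, and in dimension $2$ they correspond to G-loops \cite[Theorem~1]{KP16}. We write $T_q(n)$ and $L_q(n)$ for the numbers of nonequivalent isotopically transitive and topolinear latin $n$-cubes of order $q$. Clearly $L_q(n)\le T_q(n)$; a square of order $9$ that belongs only to the larger class is given by Keita and Shapiro \cite{KS}. The order $q$ is always fixed, and the constants in $O(\cdot)$ depend on it.

The lower bound $\exp(c\sqrt n)$ for order $4$ is due to Potapov \cite{Pot} for $T_4$ and to Borges, Mogilnykh, Rif\`a and Solov'eva \cite{BMRS} for $L_4$. The best bounds known to us are those of Krotov and Potapov \cite{KP16}: $L_q(n)\ge\exp(c\sqrt n)$ for even $q\ge4$, and $L_q(n)\ge p^{(j+o(1))n^2/2}$ if $p^{2j}\mid q$ with $p$ prime. They also settled the orders $4$ and $5$. The general upper bounds quoted there from \cite{KP14} are $\exp O(n^2\ln^2n)$ for transitive and $\exp O(n^2\ln n)$ for propelinear codes.

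We determine the growth for all orders. Put
\[
\gamma(k)=\max_{0\le a\le k}a^2(k-a),\qquad \kappa(q)=\prod_{p^k\|q}p^{\gamma(k)}.
\]
Thus $\gamma(1),\gamma(2),\ldots=0,1,4,9,18,32,\ldots$, and $\kappa(q)=1$ exactly for squarefree $q$. Call a prime $p\mid q$ \emph{active} if $\gcd(q,p-1)>1$, and let $\nu$ be the number of active primes. We prove that each of $\ln T_q(n)$ and $\ln L_q(n)$ equals
\[
\begin{array}{ll}
\frac12n^2\ln\kappa(q)+O(n\ln^2n)&\text{if $q$ is not squarefree},\\[2pt]
(\nu-1)\,n\ln n+O(n\ln\ln n)&\text{if $q$ is squarefree and $\nu\ge2$},\\[2pt]
(1+o(1))\,n\ln\beta_d&\text{if $q$ is squarefree and $\nu=1$},\\[2pt]
0\ \text{ for all large $n$}&\text{if $q$ is squarefree and $\nu=0$}.
\end{array}
\]
In the third line, $d=\gcd(q,p-1)$ for the active prime $p$, and $\beta_d>1$ is the growth constant of a family of trees. For instance, for the orders $6$, $8$ and $30$, the bounds $\exp(c\sqrt n)$, $2^{(1+o(1))n^2/2}$ and $\exp(c\sqrt n)$ are replaced by the true values $(5.646\ldots+o(1))^n$, $16^{(1+o(1))n^2/2}$ and $n^{(1+o(1))n}$.

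Section~\ref{s:P} fixes the terminology and encodes a hypercube by its two-dimensional sections. Section~\ref{s:B} contains a construction from bilinear maps, and Section~\ref{s:U} shows that it gives the right exponent (Theorem~\ref{th:main}). In Section~\ref{s:S}, we describe the structure of the hypercubes of squarefree order and settle the case $\nu=0$ (Theorem~\ref{th:0}). The case $\nu\ge2$ is treated in Section~\ref{s:2} (Theorem~\ref{th:2}). In Section~\ref{s:1}, we characterize and count the hypercubes for $\nu=1$ (Theorems~\ref{th:char} and~\ref{th:1}). The last section lists what remains open.

%=====================================================
\section{Preliminaries}\label{s:P}

\subsection{Codes and autotopisms}
Let $\Sigma$ be an alphabet of size $q$ with a distinguished symbol $0$, and let $[n]=\{1,\ldots,n\}$. A \emph{latin $n$-cube} is a map $f:\Sigma^n\to\Sigma$ that is bijective in each argument when the others are fixed. We identify it with its graph $M=\{(f(x),x)\}$, which has coordinates $0,1,\ldots,n$, and call $M$ a \emph{code}. Any $n$ coordinates of a codeword can be chosen freely and determine the remaining one.

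An \emph{isotopism} is a tuple $g=(g_0,\ldots,g_n)$ of bijections applied coordinatewise. The isotopisms that preserve $M$ form the \emph{autotopism group} $\Ist(M)$. The code is \emph{isotopically transitive} if $\Ist(M)$ is transitive on $M$, and \emph{topolinear} if some subgroup of $\Ist(M)$ is regular on $M$. Two codes are \emph{equivalent} if they become isotopic after a permutation of the coordinates. So an equivalence class consists of at most
\begin{equation}\label{eq:class}
(q!)^{n+1}(n+1)!=\exp(n\ln n+O(n))
\end{equation}
codes over $\Sigma$. The \emph{cyclic code} of order $m$ is $\{x\in\Z_m^{n+1}\mid\sum x_i=0\}$; it is isotopic to the graph of the iterated group $\Z_m$.

The following facts are essentially Propositions~2 and~9 of \cite{KP16}.

\begin{proposition}\label{p:basic}
{\rm1)} An autotopism that fixes a codeword and is trivial in one coordinate is trivial. In particular, $|\Ist(M)|\le q^nq!$.

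{\rm2)} If $G\le\Ist(M)$ is transitive on $M$ and induces a regular group in one coordinate, then $G$ is regular on $M$.

{\rm3)} The coordinatewise product of two isotopically transitive (topolinear) codes is isotopically transitive (topolinear).
\end{proposition}
\begin{proof}
Let $g$ fix $w\in M$, and let $g_i=\id$. For $j\ne i$ and $z\in\Sigma$, take the codeword that has $z$ in coordinate $j$ and agrees with $w$ outside $\{i,j\}$. Its image can differ from it only in coordinate $j$, so $g_jz=z$. This proves 1), and 2) follows. For 3), take the direct product of the groups.
\end{proof}

\subsection{Profiles}
A hypercube is \emph{reduced} if $f(0,\ldots,0,x,0,\ldots,0)=x$ for every position of $x$. Every hypercube is isotopic to a reduced one. By a \emph{loop} we mean a reduced latin square on $\Sigma$. A \emph{marked} hypercube is a pair $(f,G)$, where $f$ is reduced and $G$ is a group of autotopisms that is transitive on the graph of $f$.

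For $J\subseteq[n]$, let $G_J$ consist of all $g\in G$ with $g_i0=0$ for every $i\in[n]\setminus J$. Setting the arguments outside $J$ to $0$ gives a hypercube on which $G_J$ is transitive; this marked hypercube is the \emph{restriction} to $J$. For distinct $i,j\in[n]$, let $f_{ij}(x,y)$ be the value of $f$ when $x_i=x$, $x_j=y$ and the other arguments are $0$. Let $A_i\le\Sym(\Sigma)$ be the transitive group induced by $G_{\{i\}}$ in coordinate $0$. We call the collection of all groups $A_i$ and all loops $f_{ij}$ the \emph{profile} of $(f,G)$. The profile of a restriction is the corresponding part of this collection.

If $g\in G_{\{i\}}$ and $g_0=a$, then
\begin{equation}\label{eq:ai}
g_i=a,\qquad f_{ij}(a0,g_jy)=ay\quad(j\in[n]\setminus\{i\},\ y\in\Sigma).
\end{equation}
So $g$ is determined by $a$ and the profile; we denote it by $a^{(i)}$. Since $G_{\{j\}}$ is transitive in coordinate $j$, we have
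\begin{equation}\label{eq:prod}
G_{[j]}=G_{\{j\}}G_{[j-1]}\qquad(1\le j\le n).
\end{equation}
Hence the profile determines $G=G_{[n]}$, and with it the graph of $f$, which is the orbit of the zero word.

The next lemma allows us to move the contents of one argument to another. In the language of loop theory, its first claim says that the middle nucleus of $f_{ij}$ is the whole loop.

\begin{lemma}\label{l:transfer}
Let $A_i=A_j$ for some $i\ne j$. Then $x\circ y=f_{ij}(x,y)$ is a group operation, and for every $c\in\Sigma$ there is $u\in G_{\{i,j\}}$ such that
\[
u_0=\id,\quad u_ix=x\circ c^{-1},\quad u_jy=c\circ y,\quad f_{jl}(c,u_lz)=f_{il}(c,z)\ \ (l\ne0,i,j).
\]
\end{lemma}
\begin{proof}
Take $a\in A_i$ with $a0=c$, and put $u=a^{(j)}(a^{(i)})^{-1}$. Then $u_0=\id$, and the formula for $u_l$ follows from \eqref{eq:ai}. Moreover, $u_ic=0$, $u_j0=c$, and $u_ix\circ u_jy=x\circ y$. Setting $x=c$ gives $u_jy=c\circ y$, and setting $y=0$ gives $u_ix\circ c=x$. With $x=z\circ c$ we obtain $z\circ(c\circ y)=(z\circ c)\circ y$. As $c$ is arbitrary, $\circ$ is associative.
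\end{proof}

We refer to $u$ as the \emph{transfer of $c$ from $i$ to $j$}.

%=====================================================
\section{Topolinear latin hypercubes from bilinear maps}\label{s:B}
The construction below is the quadratic construction of \cite[Theorem~4]{KP16}, with a quadratic form replaced by vector-valued bilinear maps and with the two halves of the alphabet allowed to differ in size. The resulting optimization is the one in Higman's lower bound for the number of $p$-groups \cite{Hig}.

\begin{proposition}\label{p:lower}
$\ln L_q(n)\ge\binom n2\ln\kappa(q)-O(n\ln n)$.
\end{proposition}
\begin{proof}
First let $q=p^k$ and $\Sigma=\F_p^a\times\F_p^{k-a}$. For arbitrary bilinear maps $\phi_{ij}:\F_p^a\times\F_p^a\to\F_p^{k-a}$, $i<j$, define the latin hypercube
\[
f([x_1,y_1],\ldots,[x_n,y_n])=\Bigl[\sum_ix_i,\ \sum_iy_i+\sum_{i<j}\phi_{ij}(x_i,x_j)\Bigr].
\]
Given $i$ and $[u,v]\in\Sigma$, add $[u,v]$ to the $i$th argument and to the value, subtract $\phi_{ij}(u,x_j)$ from $y_j$ for $j>i$, and subtract $\phi_{ji}(x_j,u)$ from $y_j$ for $j<i$. This is an autotopism. Using such autotopisms, we can make all $x_i$ zero, and then all $y_i$. So they generate a transitive group that acts on the value by translations, and $f$ is topolinear by Proposition~\ref{p:basic}.

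Different families $(\phi_{ij})$ give different hypercubes, and for the best $a$ there are $p^{\gamma(k)\binom n2}$ families. For general $q$, take products over the prime powers $p^k\|q$. It remains to divide by \eqref{eq:class}.
\end{proof}

%=====================================================
\section{The matching upper bound}\label{s:U}
We regard a profile as an edge colouring of a complete graph by loops. The colours of many edges cannot be varied independently within a list of more than $\kappa(q)$ loops, and this bounds the number of profiles. Shattering arguments of this type are familiar from the enumeration of hereditary graph properties \cite{ABBM}.

\subsection{Free sets of loops}
A nonempty set $S$ of loops is \emph{right free} if there are groups $A,A'\le\Sym(\Sigma)$ and a loop $\circ$ with the following property. For all $h_1,h_2,h_3\in S$, there is a marked latin $4$-cube, with arguments indexed by $s,1,2,3$, whose profile is
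\[
A_s=A,\quad A_1=A_2=A_3=A',\quad f_{12}=f_{13}=f_{23}=\circ,\quad f_{si}=h_i.
\]
The set $S$ is \emph{left free} if the transposes of its members form a right free set.

Fix $h_0\in S$. For $h\in S$, define permutations $\delta_h(y)$ and $\eps_h(x)$ of $\Sigma$ by
\begin{equation}\label{eq:de}
h(x,y)=h_0(\delta_h(y)x,\ y)=h_0(x,\ \eps_h(x)y).
\end{equation}
Both are trivial for $h=h_0$, and transposition interchanges $\delta$ and $\eps$.

\begin{lemma}\label{l:right}
If $S$ is right free, then $E=(\Sigma,\circ)$ is a group, and for all $h,h'\in S$ and $x,y,z\in\Sigma$:

{\rm1)} $\eps_h(x)\in\Aut(E)$, and $y^{-1}\circ\eps_h(x)y$ is central in $E$;

{\rm2)} $\delta_h(y\circ z)=\delta_h(y)\delta_h(z)$;

{\rm3)} $\eps_h(\delta_{h'}(z)x)=\eps_h(x)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:transfer}, $E$ is a group. Let $F_{h,h'}(x,y,z)$ be the value at $(x,y,z,0)$ of the $4$-cube with $(h_1,h_2,h_3)=(h,h',h_0)$. We compute it in three ways.

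The transfer of $z$ from $2$ to $3$ sends $(x,y,z,0)$ to $(\delta_{h'}(z)x,y,0,z)$. Following it by the transfer of $y$ from $1$ to $3$, we get
\begin{equation}\label{eq:F1}
F_{h,h'}(x,y,z)=h_0(\delta_h(y)\delta_{h'}(z)x,\ y\circ z).
\end{equation}
If $h=h'$, the transfer of $y$ from $1$ to $2$ does not change $x$, so
\begin{equation}\label{eq:F2}
F_{h,h}(x,y,z)=h(x,\ y\circ z).
\end{equation}
These two equations give 2).

Now fix $x$, take $a\in A$ with $a0=x$, and put $\alpha_hy=a^{-1}h(x,y)$. Applying the inverse of $a^{(s)}$ and using \eqref{eq:ai}, we find $F_{h,h'}(x,y,z)=a(\alpha_hy\circ\alpha_{h'}z)$. By \eqref{eq:F2}, every $\alpha_h$ is an automorphism of $E$, and hence so is $\eps_h(x)=\alpha_{h_0}^{-1}\alpha_h$. Since $a\alpha_{h_0}=h_0(x,\cdot)$, comparison with \eqref{eq:F1} yields
\begin{equation}\label{eq:key}
h_0\bigl(x,\ \eps_h(x)y\circ\eps_{h'}(x)z\bigr)=h_0\bigl(\delta_h(y)\delta_{h'}(z)x,\ y\circ z\bigr).
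\end{equation}

Apply \eqref{eq:key} to the loops $(h,h_0)$ with the arguments $(y,y^{-1}\circ v)$, and to the loops $(h_0,h)$ with the arguments $(v\circ y^{-1},y)$. Both right-hand sides equal $h_0(\delta_h(y)x,v)$, so
\[
(\eps_h(x)y\circ y^{-1})\circ v=v\circ(y^{-1}\circ\eps_h(x)y)\qquad\text{for all }v.
\]
The case $v=0$ shows that the two bracketed elements are equal, and then they are central. This proves 1).

Finally, put $x'=\delta_{h'}(z)x$. Using \eqref{eq:key} for $(h,h_0)$, $(h,h')$ and $(h_0,h')$ in turn, we obtain
\begin{align*}
h_0(x',\ \eps_h(x')y\circ z)&=h_0(\delta_h(y)x',\ y\circ z)\\
&=h_0(x,\ \eps_h(x)y\circ\eps_{h'}(x)z)=h_0(x',\ \eps_h(x)y\circ z),
\end{align*}
which is 3).
\end{proof}

\begin{lemma}\label{l:free}
If $S$ is both left free and right free, then $|S|\le\kappa(q)$.
\end{lemma}
\begin{proof}
Lemma~\ref{l:right} gives a group $E=(\Sigma,\circ)$. Applied to the transposes, it gives a second group $D=(\Sigma,\cdot)$, for which 1)--3) hold with $\delta$ and $\eps$ interchanged. Put
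\[
\xi_h(x,y)=x^{-1}\cdot\delta_h(y)x,\qquad \eta_h(x,y)=y^{-1}\circ\eps_h(x)y.
\]
Let $W\le D$ be generated by the values of all $\xi_h$, and let $W'\le E$ be generated by the values of all $\eta_h$. Both subgroups are central.

The map $\eps_h$ is a homomorphism on $D$, and $\eps_h(x\cdot\xi_{h'}(x,z))=\eps_h(x)$ by 3). So $\eps_h(w)=\id$ for all $w\in W$. By \eqref{eq:de}, this implies that every $\delta_h(y)$ fixes $W$ pointwise. Symmetrically, $\delta_h(w')=\id$ for all $w'\in W'$.

As $\delta_h(y)$ is an automorphism of $D$ and $W$ is central, $\xi_h$ is a homomorphism in $x$. It is also a homomorphism in $y$, because
\[
\delta_h(y\circ z)x=\delta_h(y)\bigl(x\cdot\xi_h(x,z)\bigr)=x\cdot\xi_h(x,y)\cdot\xi_h(x,z).
\]
Thus $\xi_h$ is a bihomomorphism $D/W\times E/W'\to W$. In the same way, $\eta_h$ is a bihomomorphism $D/W\times E/W'\to W'$.

Let $p^k$, $p^a$, $p^b$ be the $p$-parts of $q$, $|W|$, $|W'|$, and let $P$ be a Sylow $p$-subgroup of $D$. On $P\times E$, both $\xi_h$ and $\eta_h$ take values in abelian $p$-groups. So they are determined there by their values on the pairs formed by a generator of $PW/W$ and a generator of a Sylow $p$-subgroup of $E/W'$. At most $(k-a)(k-b)$ such pairs are needed. By \eqref{eq:de}, the restrictions of $h$, $\xi_h$ and $\eta_h$ to $P\times\Sigma$ determine each other. Therefore, the number of these restrictions is at most
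\[
p^{(k-a)(k-b)\min(a,b)}\le p^{\gamma(k)}.
\]
Choosing one Sylow subgroup for each $p$ gives a generating set of $D$. Hence these restrictions together determine $\xi_h$, and so $h$.
\end{proof}

\subsection{Counting profiles}
We use the following consequence of the multivalued Sauer--Shelah lemma of Daniely, Schapira and Shahaf.

\begin{proposition}[{\cite[Theorem~1.5]{DSS}}]\label{p:sauer}
Let $X$ and $\Lambda$ be finite sets, $\mathcal F\subseteq\Lambda^X$, and $\kappa\ge1$ an integer. Call $Y\subseteq X$ \emph{shattered} if there are lists $S_y\subseteq\Lambda$ of size $\kappa+1$, $y\in Y$, such that every member of $\prod_{y\in Y}S_y$ is the restriction of a member of $\mathcal F$. If every shattered set has size at most $t$, then $|\mathcal F|\le\kappa^{|X|}(1+2^{|\Lambda|}|X|)^t$.
\end{proposition}

\begin{theorem}\label{th:main}
For every $q$, both $\ln T_q(n)$ and $\ln L_q(n)$ are equal to $\binom n2\ln\kappa(q)+O(n\ln^2n)$.
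\end{theorem}
\begin{proof}
Let $P(n)\ge T_q(n)$ be the number of profiles of marked latin $n$-cubes, let $\kappa=\kappa(q)$, and let $\Lambda$ be the set of all loops. By the pigeonhole principle and Ramsey's theorem, there is $m=m(q)$ such that, in any profile, any $m$ indices include three indices $i<j<l$ with $A_i=A_j=A_l$ and $f_{ij}=f_{il}=f_{jl}$.

Split $[n]$ into two intervals $U$ and $V$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and fix the profiles of the restrictions to $U$ and to $V$. Let $\mathcal F\subseteq\Lambda^{U\times V}$ be the set of matrices $(f_{st})$ that complete them to a profile. Consider a shattered set $Y\subseteq U\times V$ and a list $S$ of size $\kappa+1$.

If some row contains $m$ cells of $Y$ with the list $S$, then $S$ is right free: choose three of their columns as above, and restrict to these three indices and the index of the row. Likewise, if some column contains $m$ such cells, then $S$ is left free. By Lemma~\ref{l:free}, the two events cannot both occur. So at most $mn$ cells have the list $S$, and $|Y|\le2^{|\Lambda|}mn$.

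Proposition~\ref{p:sauer} now gives $|\mathcal F|\le\kappa^{|U||V|}\exp O(n\ln n)$. Hence the function $\pi(n)=\ln P(n)-\binom n2\ln\kappa$ satisfies
\[
\pi(n)\le\pi(\lfloor n/2\rfloor)+\pi(\lceil n/2\rceil)+O(n\ln n),
\]
so $\pi(n)\le O(n\ln^2n)$. The lower bound is Proposition~\ref{p:lower}.
\end{proof}

%=====================================================
\section{The structure of isotopically transitive codes of squarefree order}\label{s:S}
From now on, $q>1$ is squarefree and $r$ is its largest prime divisor. Note that whether a prime is active depends only on the smaller prime divisors of $q$. The classical results on finite groups used below can be found in \cite{Rob}.

\subsection{A normal Sylow subgroup}
A finite group is \emph{$r$-closed} if its Sylow $r$-subgroup is normal. This property passes to subgroups, quotients and direct products. The holomorph $\Hol(E)$ of a group $E$ consists of the maps $y\mapsto c\,\alpha(y)$ with $c\in E$ and $\alpha\in\Aut(E)$. It is the normalizer in $\Sym(E)$ of the group of right translations.

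\begin{proposition}\label{p:hol}
Let $E$ be a group whose order divides $q$.

{\rm1)} $\Hol(E)$ is $r$-closed, and its order is prime to $r$ if $r\nmid|E|$.

{\rm2)} If $E\trianglelefteq H$ and $H/E$ is $r$-closed, then $H$ is $r$-closed.
\end{proposition}
\begin{proof}
1) Let $p$ be the largest prime divisor of $|E|$. We show by induction that $\Hol(E)$ is $p$-closed and that no larger prime divides its order. Since $|E|$ is squarefree, $E$ has a characteristic subgroup $C$ of order $p$. Consider the natural homomorphism $\Hol(E)\to\Hol(E/C)\times\Aut(C)$. By induction, only primes below $p$ divide the order of the target. An element of the kernel acts on each coset $xC$ as $xc\mapsto xc_xc$ with $c_x\in C$, so the kernel is a $p$-group.

2) After factoring out the Sylow $r$-subgroup of $E$, we may assume that $r\nmid|E|$. By 1), a Sylow $r$-subgroup $P$ of $H$ centralizes $E$. So $P$ is characteristic in the normal subgroup $PE$.
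\end{proof}

Let $A\le\Sym(\Sigma)$ be transitive and $r$-closed, with Sylow $r$-subgroup $P$. The orbits of $P$ have a common size, which is a power of $r$, and their number is prime to $r$. So they have size $r$, and $P$ induces a cyclic group on each of them. Let $V(A)\cong\Z_r^{q/r}$ be the direct product of these cyclic groups. It contains $P$ and is normalized by $A$. If $A\le A'$ and $A'$ is also $r$-closed, then $V(A)=V(A')$.

\begin{lemma}\label{l:closed}
If $n$ is large enough in terms of $q$, then every group $G\le\Ist(M)$ that is transitive on $M$ is $r$-closed.
\end{lemma}
\begin{proof}
The group $G$ embeds in the product of the groups it induces in the coordinates. By symmetry, it is enough to show that the group $A$ induced in coordinate $0$ is $r$-closed. We may assume that $(f,G)$ is marked.

Let $s,s'\in[n]$. For large $n$, the pigeonhole principle gives distinct $t,t'\in[n]\setminus\{s,s'\}$ with $A_t=A_{t'}$, $f_{st}=f_{st'}$ and $f_{s't}=f_{s't'}$. Let $E=(\Sigma,\circ)$ be the group with operation $f_{tt'}$.

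Consider the normal subgroup $N$ of $G_{\{s,t,t'\}}$ formed by the elements that are trivial in coordinates $0$ and $s$. Each $u\in N$ satisfies $u_ty\circ u_{t'}z=y\circ z$, so $u_t$ is a right translation of $E$. The transfers from $t$ to $t'$ belong to $N$, so all right translations occur. Hence $G_{\{s,t,t'\}}$, and in particular $G_{\{s,t\}}$, acts in coordinate $t$ by elements of $\Hol(E)$.

The kernel of this action of $G_{\{s,t\}}$ permutes the $q$ codewords that vanish outside $\{0,s\}$. It does so semiregularly by Proposition~\ref{p:basic}, so its order divides $q$. By Proposition~\ref{p:hol}, $G_{\{s,t\}}$ is $r$-closed. The group that it induces in coordinate $0$ contains $A_s$ and $A_t$. So these groups are $r$-closed, and $V(A_s)=V(A_t)$. The same holds for $s'$.

Thus $V=V(A_s)$ does not depend on $s$. It is normalized by every $A_s$, hence by $A$, and every $A_sV/V$ has order prime to $r$. By \eqref{eq:prod}, $AV/V$ is obtained by multiplying these subgroups one at a time, and each partial product is a group. Therefore $|AV/V|$ is prime to $r$, and $A\cap V$ is a normal Sylow $r$-subgroup of $A$.
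\end{proof}

In the rest of the paper, ``large $n$'' means that $n\ge3$ and that Lemma~\ref{l:closed} holds for all orders dividing $q$.

\subsection{Blocks and the quotient code}\label{ss:blocks}
Let $n$ be large, let $G\le\Ist(M)$ be transitive on $M$, and let $R$ be the Sylow $r$-subgroup of $G$. In each coordinate, the orbits of $R$ have size $r$; we call them \emph{blocks}. We identify each block with $\F_r$ so that $R$ acts by translations. Since $R$ lies in the Sylow $r$-subgroup of $\Ist(M)$, the blocks and their affine structure depend only on $M$. In particular, an isotopism between two isotopically transitive codes maps blocks to blocks affinely.

The orbits of $R$ on $M$ have size $r^n$; we call them \emph{fibres}. A fibre lies in a product of $n+1$ blocks, where it is an affine hyperplane. All its coefficients are nonzero, since two codewords cannot differ in just one coordinate. So a fibre projects onto the product of any $n$ of its blocks. It follows that replacing the symbols by their blocks turns $M$ into a code $\overline M$ of order $q/r$, the \emph{quotient}, whose words correspond to the fibres.

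By the Schur--Zassenhaus theorem, $R$ has a complement $Q$ in $G$. It is transitive on $\overline M$. Fix a fibre $F$, with blocks $B_0,\ldots,B_n$, and let $Q_i$ be the stabilizer of $B_i$ in $Q$. As $|Q_i|$ is prime to $r$, it fixes a point of $B_i$, which we take as the origin. Then $Q_i$ acts on $B_i$ through a character $\chi_i:Q_i\to\F_r^*$. The $i$th alphabet is the induced $Q$-set $Q\times_{Q_i}\F_r$, and $M=QF$. Consequently,
\begin{equation}\label{eq:data}
\text{$Q$, the pairs $(Q_i,\chi_i)$, and $F$ determine $M$ up to isotopy.}
\end{equation}

Let $V_i$ be the group of permutations of the $i$th alphabet that translate each block. Under conjugation, $V_i$ is the $\F_r[Q]$-module induced from $\chi_i$. It has dimension $q/r$ and is completely reducible by Maschke's theorem. Define a graph $\Gamma$ on $\{0,\ldots,n\}$ by joining $i$ and $j$ if $V_i$ and $V_j$ have a common irreducible constituent. As $R$ centralizes all $V_i$, this graph does not depend on the choice of $Q$. Finally, let $K$ be the subgroup of $Q$ that fixes every block.

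\begin{lemma}\label{l:str}
{\rm1)} The characters $\chi_0,\ldots,\chi_n$ coincide on $K$ and are injective on $K$.

{\rm2)} The group $G$ is solvable.

{\rm3)} The graph $\Gamma$ is connected.
\end{lemma}
\begin{proof}
1) An element $g\in K$ acts on each block by an affine map and preserves each fibre. Since the coefficients of a fibre are nonzero, $g$ has the same slope on all $n+1$ blocks of that fibre. Any two blocks from different coordinates belong to a common fibre, so all slopes of $g$ are equal. If they equal $1$, then $g^r=1$, and so $g=1$.

2) The groups $R$ and $K$ are abelian, and $Q/K\le\Ist(\overline M)$ is solvable by induction on the order.

3) Suppose that the coordinates split into two nonempty sets with no edges between them. Each isotypic component of $R\le\bigoplus V_i$ is supported on one of the two sets, so $R$ is the direct product of its two projections. Each projection is transitive on the corresponding product of at most $n$ blocks $B_i$. Then $|F|=r^{n+1}$, a contradiction.
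\end{proof}

By 2), $\Ist(M)$ has a Hall subgroup for the set of primes dividing $q$. Its index is prime to $|M|=q^n$, so it is transitive on $M$. We refer to it simply as a \emph{Hall subgroup}.

\subsection{Inactive primes}
\begin{lemma}\label{l:inactive}
If $r$ is not active and $n$ is large, then every isotopically transitive code $M$ is isotopic to the product of $\overline M$ and the cyclic code of order $r$. Moreover, $T_q(n)=T_{q/r}(n)$.
\end{lemma}
\begin{proof}
Take a Hall subgroup for $G$. Then $|Q|$ is prime to $r-1$, so all $\chi_i$ are trivial, and $M=QF$ is isotopic to $\overline M\times F$. The hyperplane $F$ is isotopic to the cyclic code. Conversely, let $M'$ be isotopically transitive of order $q/r$. The translations of the cyclic code form an $r$-group of autotopisms of the product, so the quotient of the product is $M'$.
\end{proof}

By induction on the number of prime divisors, we obtain the following.

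\begin{theorem}\label{th:0}
If $q$ is squarefree and $\nu=0$, then for large $n$ every isotopically transitive latin $n$-cube of order $q$ is isotopic to the iterated group $\Z_q$.
\end{theorem}

\begin{remark}
For prime $q$, no restriction on $n$ is needed. Indeed, a Sylow $q$-subgroup of $\Ist(M)$ is transitive on the $q^n$ codewords and induces a cyclic group of order $q$ in each coordinate, so $M$ is an affine hyperplane. This confirms the hypothesis on prime orders stated in the concluding section of \cite{KP16}. The case $n=2$ is Wilson's theorem \cite{Wil}.
\end{remark}

%=====================================================
\section{Two or more active primes}\label{s:2}
Each active prime contributes a tree on the set of coordinates, and one of these trees is absorbed by the permutations of the coordinates.

\begin{theorem}\label{th:2}
If $q$ is squarefree and $\nu\ge1$, then
\[
(\nu-1)n\ln n-O(n\ln\ln n)\le\ln L_q(n)\le\ln T_q(n)\le(\nu-1)n\ln n+O(n).
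\]
\end{theorem}
\begin{proof}
\emph{The upper bound.} We first fix a quotient $\overline M$ and a tree $\tau$ on $\{0,\ldots,n\}$. We claim that, up to isotopy, there are at most $\exp O(n)$ codes $M$ with this quotient whose graph $\Gamma$, formed for $G=\Ist(M)$, contains $\tau$. We count the data in \eqref{eq:data}.

By Lemma~\ref{l:str}(1), the actions on $\overline M$ and in coordinate $0$ embed $Q$ in $\Ist(\overline M)\times\Sym(\Sigma)$. By Proposition~\ref{p:basic}, its index there is at most $(q!)^2$. The ambient group has order $\exp O(n)$, and hence $O(n)$ generators. A subgroup of index $k$ is a point stabilizer in an action on $k$ points, so there are at most $\exp O(n)$ possibilities for $Q$. We may label the symbols so that the blocks $B_i$, and the identification of $B_0$ with $\F_r$, are fixed in advance. Then the embedded group determines all $Q_i$ and $\chi_0$.

Let $ij$ be an edge of $\tau$, and let $W\le V_j$ be an irreducible submodule that also occurs in $V_i$. Since $Q$ is transitive on the blocks, $W$ acts nontrivially on $B_j$. So $\chi_j$ is a constituent of $W$, and hence of $V_i$, regarded as a $Q_j$-module. Given $\chi_i$, this leaves at most $q/r$ possibilities for $\chi_j$. Moving along $\tau$, we get at most $q^n$ possibilities for all the characters. There are at most $r^{n+2}$ hyperplanes $F$, and the claim follows.

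Now take quotients repeatedly, removing the primes in decreasing order. Every active prime $p$ gives a connected graph $\Gamma_p$, in which we choose a spanning tree $\tau_p$. By the claim and Lemma~\ref{l:inactive}, at most $\exp O(n)$ isotopy classes correspond to a given family $(\tau_p)$. After a permutation of the coordinates, one of the trees belongs to a fixed list of at most $4^n$ representatives of the unlabelled trees. Each of the other $\nu-1$ trees can be chosen in $(n+1)^{n-1}$ ways.

\emph{The lower bound.} Let $\Sigma=\prod_{p\mid q}\F_p$, and write $x^{(p)}$ for the components of a symbol $x$. For every active $p$, choose a prime $p'\mid\gcd(q,p-1)$ and an element $\omega_p\in\F_p^*$ of order $p'$. Choose disjoint sets $I_p\subset[n]$ of size $m=\lfloor n/\ln n\rfloor$, one for every active $p$, and let $J$ be the rest of $[n]$. For arbitrary maps $c_p:J\to I_p$, define $f$ by $f^{(p)}=\sum_ix_i^{(p)}$ for inactive $p$, and by
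\[
f^{(p)}=\sum_{i\notin J}x_i^{(p)}+\sum_{i\in J}\omega_p^{\,x^{(p')}_{c_p(i)}}\,x_i^{(p)}
\]
for active $p$. Given the value and all arguments but one, we find the components of the missing argument in increasing order of $p$. So $f$ is a latin hypercube. The only variable of a coordinate $l\in I_p$ that can occur in an exponent is $x_l^{(p')}$, and no variable of the other coordinates does. This gives two kinds of autotopisms.
\begin{itemize}
\item For $p$ active, $i\in J$ and $l=c_p(i)$, add $1$ to $x_i^{(p)}$ and subtract $\omega_p^{\,x_l^{(p')}}$ from $x_l^{(p)}$. The value does not change.
\item For any other variable $x_l^{(s)}$, add $1$ to it and to $f^{(s)}$. If $l\in I_p$ and $s=p'$, also divide $x_i^{(p)}$ by $\omega_p$ for all $i$ with $c_p(i)=l$.
\end{itemize}
With the first kind, we can make $x_i^{(p)}=0$ for all $i\in J$ and all active $p$. The second kind keeps these zeros and clears the remaining variables. So the generated group is transitive and acts on the value by translations. By Proposition~\ref{p:basic}, $f$ is topolinear.

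Different families $(c_p)$ give different hypercubes. Their number is
\[
m^{\nu(n-\nu m)}=\exp\bigl(\nu n\ln n-O(n\ln\ln n)\bigr),
\]
and we divide it by \eqref{eq:class}.
\end{proof}

%=====================================================
\section{One active prime: a characterization by trees}\label{s:1}
Let $\nu=1$. By Lemma~\ref{l:inactive}, the primes above the active one split off as cyclic factors. Adding these factors does not change the number of isotopically transitive codes and preserves topolinearity. So we assume that the active prime is $r$.

Put $m=q/r$ and $d=\gcd(m,r-1)$, and let $X$ be the cyclic code of order $m$. Since $n\ge2$, the autotopisms of $X$ are the maps $x\mapsto\alpha x+u$ with $\alpha\in\Z_m^*$ and $u\in X$. By a \emph{character} we mean a homomorphism to $\F_r^*$, unless stated otherwise. Fix $\omega\in\F_r^*$ of order $d$. For $v\in\Z_d^{n+1}$, put $\lambda_v(x)=\omega^{\sum v_ix_i}$. Every character of $X$ has this form, and $\lambda_v$ is trivial exactly when $v$ is a constant vector. The unit vectors are denoted by $e_0,\ldots,e_n$.

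\subsection{Frames and their codes}
A \emph{frame} is a family $\ell$ of lines $\ell_i=v_i+\Z_de_i$ in $\Z_d^{n+1}$, $i=0,\ldots,n$, whose intersection graph is connected. For $c\in\{0,1\}$, define a code over $\Z_m\times\F_r$ by
\[
M(\ell,c)=\Bigl\{(x,y)\in X\times\F_r^{n+1}\ \Big|\ \sum_{i=0}^n\lambda_{v_i}(x)\,y_i=c\Bigr\}.
\]
Another choice of the points $v_i\in\ell_i$ gives an isotopic code.

\begin{theorem}\label{th:char}
Every code $M(\ell,c)$ is topolinear. For large $n$, every isotopically transitive code of order $q$ is isotopic to some $M(\ell,c)$.
\end{theorem}
\begin{proof}
Choose a spanning tree of the intersection graph of $\ell$. For an edge $ij$, let $w=v_i+ae_i=v_j+be_j$ be the common point of the two lines. The maps
\[
y_i\mapsto y_i+t\omega^{ax_i},\qquad y_j\mapsto y_j-t\omega^{bx_j}\qquad(t\in\F_r)
\]
form a group of autotopisms of order $r$. The $n$ groups obtained in this way commute. They generate a group $R$ of order $r^n$ that is regular on the codewords with $x=0$.

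For $u\in X$, the map $x\mapsto x+u$, $y_i\mapsto\lambda_{v_i}(u)^{-1}y_i$ is also an autotopism. Conjugation by it multiplies the parameter $t$ above by $\lambda_w(u)^{-1}$. So these maps form a copy of $X$ that normalizes $R$, and $R\rtimes X$ is a transitive group of order $q^n$.

Conversely, let $M$ be isotopically transitive. We use the notation of Subsection~\ref{ss:blocks}, with a Hall subgroup as $G$. By Theorem~\ref{th:0}, we may assume that $\overline M=X$, and we let $F$ be the fibre over $0$. Every prime dividing $|Q|$ divides $m$, and $m$ is prime to $|\Z_m^*|$. So $Q$ acts on $X$ by translations, and we get an epimorphism $g\mapsto\bar g$ from $Q$ onto $X$ with kernel $K$. The subgroup $Q_i$ is the preimage of $\{x\in X\mid x_i=0\}$.

By Lemma~\ref{l:str}(1), $[Q_i,Q_i]\le K\cap\ker\chi_i=1$. The preimages of the subgroups $\langle e_0-e_j\rangle$ of $X$ generate $Q$, and since $n\ge3$, any two of them lie in a common $Q_i$. Hence $Q$ is abelian, and $Q_i$ acts on all of $V_i$ by the scalars $\chi_i$.

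If $ij$ is an edge of $\Gamma$, then $Q=Q_iQ_j$ acts by scalars on a common constituent of $V_i$ and $V_j$. So some character of $Q$ extends both $\chi_i$ and $\chi_j$. Let $\Theta_i$ be the set of characters of $Q$ that extend $\chi_i$. As $\Gamma$ is connected, $\Theta_i$ is nonempty, and thus it is a coset of $\langle\lambda_{e_i}\rangle$. Adjacent indices have intersecting cosets.

Choose $\theta_i\in\Theta_i$, and rescale the blocks $B_i$ so that $F$ has the equation $\sum y_i=c$ with $c\in\{0,1\}$. For $g\in Q$ and $y\in B_i$, give the symbol $g_i(y)$ the name $(\bar g_i,\theta_i(g)y)$. This is well defined because $\theta_i$ extends $\chi_i$. Then
\[
M=QF=\Bigl\{(\bar g,y)\ \Big|\ g\in Q,\ \sum\theta_i(g)^{-1}y_i=c\Bigr\}.
\]
Put $\theta=\theta_0$ if $c=0$, and $\theta=1$ if $c=1$. In the second case, $K=1$, because $K$ preserves $F$ and acts on it by scalars. So in both cases, $\lambda_i=\theta/\theta_i$ is trivial on $K$ and is a character of $X$. Now $M$ has the equation $\sum\lambda_i(x)y_i=c$. The cosets $\lambda_i\langle\lambda_{e_i}\rangle=\theta\Theta_i^{-1}$ intersect along the edges of $\Gamma$. Lifting them to lines in $\Z_d^{n+1}$, one at a time along a spanning tree of $\Gamma$, we get the required frame.
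\end{proof}

\begin{remark}
The theorem applies to $q=2p$ for every odd prime $p$. For these orders, it shows that the compositions in \cite[Theorem~2]{KP16} are topolinear, which was left open there. Indeed, each of them is a subcode of such a composition of large dimension, and topolinearity passes to subcodes \cite[Proposition~1]{KP16}.
\end{remark}

\subsection{Counting the frames}
A \emph{$d$-tree} is a hypergraph whose incidence graph is a tree and in which every edge has $d$ vertices, numbered within that edge by the elements of $\Z_d$. Let $b_k$ be the number of nonisomorphic rooted $d$-trees with $k$ edges, where the root is a vertex. Counting paths and plane trees gives $d^k\le b_k\le(4d)^{dk}$. We can attach two rooted $d$-trees to a new root through two new edges, in which the new root has the numbers $0$ and $1$. This shows that $b_{k+l+2}\ge b_kb_l$. By Fekete's lemma, the limit
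\[
\beta_d=\lim_{k\to\infty}b_k^{1/k}
\]
exists, and $d\le\beta_d<\infty$. Decomposition at the root shows that $1/\beta_d$ is the radius of convergence of the power series defined by
\[
b(z)=\exp\Bigl(d\sum_{j\ge1}\frac{z^j\,b(z^j)^{d-1}}{j}\Bigr).
\]
For $d=2$ we are counting rooted oriented trees, and $\beta_2=5.646\ldots$ \cite{OEIS}.

The points and lines of a frame form a $d$-tree if the points of $\ell_i$ are numbered by their $i$th entries. There are no cycles because the $e_i$ are independent. Conversely, take a $d$-tree with edges $0,\ldots,n$. Send a vertex $w$ to the vector whose $i$th entry is the number, within edge $i$, of the vertex of that edge nearest to $w$. These two operations are mutually inverse. So the frames, up to permutations of the coordinates, correspond bijectively to the unrooted $d$-trees with $n+1$ edges.

\begin{theorem}\label{th:1}
Let $q$ be squarefree with exactly one active prime $p$, and let $d=\gcd(q,p-1)$. There is $C=C(q)$ such that, for large $n$,
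\[
\frac{b_{n-2}}{Cn^2}\le L_q(n)=T_q(n)\le2b_{n+1}.
\]
In particular, $L_q(n)^{1/n}\to\beta_d$.
\end{theorem}
\begin{proof}
As explained above, we may assume that $p=r$. The equality and the upper bound follow from Theorem~\ref{th:char}.

Call a frame \emph{branched} if three of its lines have a common point. Attaching three new edges to the root of a $d$-tree shows that there are at least $b_{n-2}/(d(n+1))$ branched frames up to permutations of the coordinates. So it suffices to prove that, for a given frame $\ell'$, only $O(n)$ branched frames $\ell$ have $M(\ell,1)$ isotopic to $M(\ell',1)$.

Let $\lambda_i$ and $\lambda_i'$ be the coefficients in the equations of these two codes. The $r$-group $R$ from the first part of the proof of Theorem~\ref{th:char} shows that their blocks are the sets $\{x_i\}\times\F_r$, with the natural affine structure. An isotopism from $M(\ell,1)$ to $M(\ell',1)$ therefore induces an autotopism of $X$. After composing it with an autotopism of $M(\ell',1)$, we can write it as
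\[
(x_i,y_i)\mapsto(\alpha x_i,\ s_i(x_i)y_i+t_i(x_i)),\qquad\alpha\in\Z_m^*.
\]
Put $\mu_i(x)=\lambda_i'(\alpha x)$. Comparing the equations of the fibres, we find a function $\eta:X\to\F_r^*$ such that
\begin{equation}\label{eq:iso}
\mu_i(x)s_i(x_i)=\eta(x)\lambda_i(x)\ \ (0\le i\le n),\qquad 1-\sum_i\mu_i(x)t_i(x_i)=\eta(x).
\end{equation}
By the first equations, $s_i(x_i)/s_j(x_j)$ is a character of $X$. Restricting it to $x_j=0$, we see that $s_i(x_i)=s\,\omega^{k_ix_i}$, with $s$ independent of $i$. Hence $\eta=s\theta$ for a character $\theta$ of $X$, and
\[
\lambda_i\langle\lambda_{e_i}\rangle=\theta^{-1}\mu_i\langle\lambda_{e_i}\rangle.
\]
Over the algebraic closure of $\F_r$, each $t_i$ is a linear combination of the $m$ characters $\psi$ of $\Z_m$. Distinct characters of $X$ are linearly independent. So the last equation in \eqref{eq:iso} shows that $\theta$ is either trivial or one of the characters $\mu_i(x)\psi(x_i)$. Thus there are $O(n)$ possibilities for $(\alpha,\theta)$. Each of them determines every line $\ell_i$ up to a shift by a constant vector.

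Finally, let $\ell$ be branched, and suppose that the lines $\ell_i+a_i(1,\ldots,1)$ also form a frame. If two of them meet and have $a_i\ne a_j$, then two points of $\ell$ differ in every entry. The path between these points in the $d$-tree uses all the edges, which is impossible when three edges share a vertex. By connectedness, all $a_i$ are equal. So each pair $(\alpha,\theta)$ gives at most $d$ branched frames.
\end{proof}

%=====================================================
\section{Conclusion: open problems}\label{s:end}
Theorems~\ref{th:main}, \ref{th:0}, \ref{th:2} and~\ref{th:1} give the leading term of $\ln T_q(n)$ and $\ln L_q(n)$ for every order. We have not determined the second terms. In particular, we do not know whether the error $O(n\ln^2n)$ in Theorem~\ref{th:main} can always be replaced by $O(n\ln n)$. By Theorem~\ref{th:2}, this is so for squarefree $q$, and nothing smaller holds for all $q$.

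Our description of the codes of squarefree order requires $n$ to be large in terms of $q$, because Lemma~\ref{l:closed} uses the pigeonhole principle. Does that lemma hold for all $n\ge2$? If so, every G-loop of order $q$ with $\gcd(q,\varphi(q))=1$ would be a cyclic group. This would extend the results of Wilson \cite{Wil} and Kunen \cite{Kun}.

For squarefree orders with $\nu\le1$, the two classes of hypercubes coincide in large dimension. For the other orders, we have shown only that their numbers agree to the leading term of the logarithm, and it is natural to ask whether $L_q(n)/T_q(n)\to1$. Our upper bounds also do not cover the codes that are transitive only with the help of coordinate permutations.

\end{document}
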